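\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Imp}{\mathcal{I}}
\newcommand{\TP}{\mathcal{TP}}
\newcommand{\TC}{\mathcal{TC}}
\newcommand{\Tr}{\mathrm{Traces}}
\newcommand{\TrA}{\mathrm{Traces}_{\mathrm{Acc}}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\tioco}{\textbf{tioco}}
\newcommand{\Pass}{\mathbf{Pass}}
\newcommand{\Fail}{\mathbf{Fail}}
\newcommand{\None}{\mathbf{None}}
\newcommand{\Inconc}{\mathbf{Inconc}}
\newcommand{\lfail}{\ell_{\mathrm{Fail}}}
\newcommand{\fut}[1]{{#1}^{\uparrow}}
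\newcommand{\rs}[2]{{#1}_{[#2\leftarrow 0]}}

\title[A direct proof for off-line test selection]{A Direct Proof of Correctness
for Off-line Test Selection from Non-Deterministic Timed Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent Bertrand, J\'eron, Stainer and Krichen generate test cases from
non-deterministic timed automata with inputs and outputs by means of an
approximate determinization. Their main theorem says that these test cases are
sound, and that they are strict and precise when the determinization is exact.
Its proof passes through a refinement preorder and imports the correctness of
the determinization from a separate report. This article gives a short proof
which needs neither. It rests on one lemma, comparing the current location of
the tester with the states that the specification may occupy. We also show that,
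for precision, exactness has to include the accepted traces, and we derive
exhaustiveness from test purposes that merely count actions.
\end{abstract}

\maketitle

\section*{Introduction}

In model-based conformance testing, a tester derived from a specification
exchanges actions with a black-box implementation and issues a verdict. For
real-time systems, the specification is often a timed automaton with inputs and
outputs (TAIO), and correctness is expressed by the relation
\tioco~\cite{KT09}. A tester computed {\em off-line} must know in advance what
is allowed after each observation. This calls for a determinization, which timed
automata do not always admit~\cite{AD94}.

Bertrand, J\'eron, Stainer and Krichen~\cite{BJSK12} get around this obstacle by
determinizing approximately, with a prescribed number of clocks and maximal
constant. Their procedure applies to every TAIO, and it is guided by a test
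purpose describing the behaviors of interest. Their main
theorem~\cite[Section~4.3]{BJSK12} states that the resulting test case is
{\em sound} and, if the determinization is exact, also {\em strict} and
{\em precise}. Soundness is obtained there in five steps:
\begin{itemize}
\item the test case is sound for the determinized automaton;
\item this automaton abstracts the specification for an {\em io-refinement}
  relation, a result imported from~\cite{BSJK10} (see also~\cite{BSJK15});
\item io-refinement is transitive;
\item therefore io-abstraction preserves \tioco;
\item therefore soundness transfers back to the specification.
\end{itemize}
Most of the work lies in the imported step, which has to account for regions,
internal actions, invariants and the approximation of inputs.

\subsection*{Contribution}
We prove the theorem directly from the rules of the construction, for all TAIOs,
all resources and all strategies of determinization. The only result we borrow
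is the elementary behavior of clock regions under the passage of time. No
refinement relation appears. We follow the tester along a trace and check that
its location misses no state of the specification, and that each configuration
marked as reliable stands for a real state (Lemma~\ref{lem:main}). Three choices
keep this check short: invariants of the specification are absorbed into its
edges, internal and observable edges share one induction step, and the failure
location is read as an empty estimate. Each of the three properties then takes
a few lines.

One point of the original statement needs a correction. The theorem
of~\cite{BJSK12} glosses ``exact'' as preservation of traces, whereas its proof
of precision also uses preservation of {\em accepted} traces, which
\cite[Section~4.2]{BJSK12} presents as a consequence of exactness. The first
property does not imply the second, and under the first alone the precision
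claim is false (Example~\ref{exa:counter}). We prove soundness and strictness as
originally stated, and precision under the hypothesis that the original proof
uses. We also shorten the proof of the companion theorem on exhaustiveness.

\subsection*{Outline}
Sections~\ref{sec:model} and~\ref{sec:conf} fix the model and the testing
vocabulary, and Section~\ref{sec:det} gives the rules of the determinization.
Section~\ref{sec:gen} recalls the generation of test cases and contains the
proofs, all in Section~\ref{sec:prop}. Section~\ref{sec:disc} compares them with
earlier arguments. The testing notions and constructions are those
of~\cite{BJSK12}.

\section{A model of timed automata with inputs/outputs}\label{sec:model}

A {\em valuation} $v$ gives a non-negative real value to each clock. We write
$v+\delta$ for $v$ after a delay $\delta\ge0$, $\rs{v}{X'}$ for $v$ with the
clocks of $X'$ reset, and $\bar 0$ for the null valuation. A {\em guard} is a
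conjunction of comparisons of clocks with natural numbers; in the automata
constructed below it may also be a union of regions. An {\em invariant} is a
conjunction of upper bounds $x<n$ or $x\le n$.

\begin{defi}[TAIO]
A {\em TAIO} has finitely many locations, among them an initial one $\ell_0$;
finitely many actions, divided into {\em inputs}, {\em outputs} and
{\em internal} actions; a finite set $X$ of clocks; an invariant $\Inv(\ell)$
for each location; and finitely many edges $e=(\ell,g,a,X',\ell')$, with guard
$g$, action $a$ and reset $X'\subseteq X$. Inputs and outputs are
{\em observable}.
\end{defi}

A {\em state} $(\ell,v)$ is {\em legal} if $v\models\Inv(\ell)$. As usual, the
initial state $(\ell_0,\bar0)$ is assumed legal. The {\em firing set} of the
edge $e$ is
\[
F_e=\{v \mid v\models g\wedge\Inv(\ell)\text{ and }\rs{v}{X'}\models\Inv(\ell')\}.
\]
A {\em path} is a finite sequence of moves from the initial state. A move is
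either an arbitrary delay $(\ell,v)\to(\ell,v+\delta)$, or the firing
$(\ell,v)\to(\ell',\rs{v}{X'})$ of an edge $e$ with $v\in F_e$. A {\em run} is a
path whose last state is legal. Since invariants are upper bounds, all states of
a run are legal, so this is the usual notion of run. A path may overstay an
invariant only during its final delay.

The {\em trace} $\delta_0.a_1.\delta_1\cdots a_n.\delta_n$ of a path is obtained
by erasing internal actions and adding up adjacent delays. Concatenation also
adds up adjacent delays, and we omit a final delay $0$. The set $\Tr(\A)$ of
traces of runs of $\A$ is closed under prefixes. If some locations are declared
{\em accepting}, $\TrA(\A)$ is the set of traces of runs ending in one of them.
A TAIO is {\em deterministic} if runs with the same trace end in the same state.

\section{Conformance testing theory}\label{sec:conf}

Fix a specification TAIO $\A$. The words ``input'' and ``output'' always refer to
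$\A$, even when we speak of a tester. An {\em implementation} is a TAIO $\Imp$
with the observable actions of $\A$, which always accepts inputs and never blocks
time; our proofs do not use these two conditions.

\begin{defi}[Conformance]
$\Imp$ {\em conforms} to $\A$, written $\Imp$ \tioco\ $\A$, if for every
$\sigma\in\Tr(\A)$ and every output or delay $\alpha$,
\[
\sigma.\alpha\in\Tr(\Imp)\ \Longrightarrow\ \sigma.\alpha\in\Tr(\A).
\]
\end{defi}

This is the usual inclusion $out(\Imp\text{ after }\sigma)\subseteq
out(\A\text{ after }\sigma)$, written in terms of traces.

A {\em test case} $\TC$ is a deterministic TAIO that sends the inputs of $\A$ and
receives its outputs. Its states are partitioned into $\Pass$, $\Fail$,
$\Inconc$ and $\None$. It never blocks time, and it is ready for every output in
$\None$ states. The {\em verdict} of a trace of $\TC$ is the class of the state
it leads to. An implementation $\Imp$ {\em fails} $\TC$ if some trace in
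$\Tr(\Imp)\cap\Tr(\TC)$ has verdict $\Fail$. The parallel product $\Imp\|\TC$
synchronizes the two automata on time and observable actions. By projecting its
runs, we see that each of its traces belongs to both $\Imp$ and $\TC$.

\begin{defi}[Soundness, strictness, exhaustiveness]
$\TC$ is {\em sound} if no implementation conforming to $\A$ fails it. It is
{\em strict} if it is failed by every $\Imp$ such that $\Imp\|\TC$ does not
conform to $\A$. A set of test cases is {\em exhaustive} if every non-conforming
implementation fails one of them.
\end{defi}

\section{Approximate determinization}\label{sec:det}

Let $\Pp$ be a TAIO with clocks $X$ and with some accepting locations. The
{\em resources} are a set $Y$ of fresh clocks and a maximal constant. Throughout,
$v$ is a valuation of $X$ and $w$ a valuation of $Y$.

\subsection{Regions and configurations}
We use the clock regions over $Y$ of Alur and Dill~\cite{AD94}. Write $r\le r'$
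if $r'$ is a time-successor of $r$ (possibly $r$ itself), $\fut r$ for the union
of the regions $r'\ge r$, and $\rs{r}{Y'}$ for the region obtained by resetting
$Y'$. The standard fact we need is this: the time-successors of $r$ form a finite
chain, and for each $w\in r$ the half-line $t\mapsto w+t$ visits exactly the
regions of this chain, in increasing order. Thus $\fut r$ is closed under delays,
and
\begin{equation}\tag{R}\label{eq:R}
w\in r,\quad r\le r',\quad w+t\in\fut{(r')}
\quad\Longrightarrow\quad w+t'\in r'\text{ for some }t'\in[0,t].
\end{equation}

A {\em relation} is a set $C$ of pairs $(v,w)$ defined by bounds on differences
of clocks of $X\cup Y$. A {\em configuration} is a tuple $c=(\ell,C,r,b)$ made of
a location of $\Pp$, a relation, a region and a marker $b\in\{\top,\bot\}$. We
say that
\[
c\text{ {\em covers} the state }(\ell,v)\text{ {\em at} }w
\qquad\text{if}\qquad (v,w)\in C\text{ and }w\in\fut r .
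\]
Covering is preserved when the same delay is added to $v$ and $w$.

Take an edge $e=(\ell,g,a,X',\ell')$, a region $r'\ge r$ and a set
$Y'\subseteq Y$, and put $Z=\{(v,w)\in C\mid w\in r'\}$. Whenever some
$(v,w)\in Z$ has $v\in F_e$, the configuration $c$ has a {\em successor by}
$(e,r',Y')$. Such a successor has the form $(\ell',C',\rs{r'}{Y'},b')$, where:
\begin{enumerate}[(S1)]
\item $C'$ contains $(\rs{v}{X'},\rs{w}{Y'})$ for all $(v,w)\in Z$ with
  $v\in F_e$;
\item $b'=\top$ only if $b=\top$ and $v\in F_e$ for all $(v,w)\in Z$.
\end{enumerate}
The {\em closure} of a set of configurations is obtained by repeatedly adding all
successors by triples $(e,r',\emptyset)$ with $e$ internal.

\subsection{The automaton of a strategy}
The deterministic automaton $\D$ has clocks $Y$ and no internal action. Its
locations are sets of configurations, and a {\em strategy} chooses its resets.
\begin{enumerate}[(D1)]
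\item The initial location is the closure of the {\em initial configuration}
  $(\ell_0,C_0,\{\bar0\},\top)$, where $C_0$ says that all clocks are equal.
\item For a location $q$, an observable action $a$ and a region $r'$, the
  strategy chooses $Y'\subseteq Y$. Let $S$ be the set of successors of
  configurations of $q$ by triples $(e,r',Y')$ with $e$ labeled by $a$. The only
  possible edge for $(q,a,r')$ has guard $r'$, resets $Y'$, and leads to the
  closure of $S$. For an output, it is present exactly when $S\ne\emptyset$. For
  an input, it is present only if $S$ contains a configuration marked $\top$.
\item The invariant $I_q$ of $q$ holds at every $w$ at which some configuration
  of $q$ covers a legal state.
\item A location is accepting if it contains a configuration whose location is
  accepting.
\end{enumerate}

These rules spell out the game construction of~\cite[Section~3]{BJSK12}, where
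the extension to TAIOs is described in words. That construction takes the
tightest $C'$ and $I_q$ expressible with the available constants, may lower
further markers to $\bot$, and stores extra data in locations to decide which
inputs are kept and which strategies are winning. Our proof does not depend on
these choices. It applies to any finite automaton obeying the rules, even when
distinct locations carry the same set of configurations.

If $\Pp$ is already deterministic, the procedure skips the game and takes
$\D=\Pp$, with $I_q=\Inv(q)$. In that case we replace each guard by its firing
set and delete the internal edges, which cannot change a reachable state. This
alters neither the traces nor the states they lead to.

\section{Off-line test case generation}\label{sec:gen}

\subsection{Test purposes}
A {\em test purpose} $\TP$ for $\A$ is a timed automaton over all the actions of
$\A$, with a set of accepting trap locations. It has clocks of its own, and its
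guards may also read the clocks of $\A$, which it never resets. It is
{\em complete}: it has no invariants, and for each location and action its guards
cover all valuations.

The product $\Pp=\A\times\TP$ runs both automata together. It pairs edges with
the same action, conjoining their guards and uniting their resets. It takes its
invariants from $\A$ and its accepting locations from $\TP$. Every run of $\Pp$
projects to a run of $\A$. Conversely, completeness supplies an enabled edge of
$\TP$ at each step of a run of $\A$. Hence
\[
\Tr(\Pp)=\Tr(\A).
\]

\begin{defi}[Precision]
A trace is {\em accepted} if it belongs to $\TrA(\Pp)$. A test case is
{\em precise} if, among its traces, those with verdict $\Pass$ are exactly the
accepted ones.
\end{defi}

In~\cite{BJSK12}, acceptance is phrased with sequences of delays, actions and
resets performed by $\A$ and accepted by $\TP$. The two definitions agree: such a
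sequence fixes all clock values, so a pair of runs of $\A$ and $\TP$ over it is
the same thing as a run of $\Pp$.

\subsection{Principle of test generation}
Let $\D$ be obtained from $\Pp=\A\times\TP$ as in Section~\ref{sec:det}. A first
tester $\TC'$ has the locations and clocks of $\D$, and no invariants. It has one
more location $\lfail$, without outgoing edges, which we regard as the empty set
of configurations, with $I_{\lfail}=\mathrm{false}$. It has two kinds of edges.
\begin{itemize}
\item Each edge of $\D$ is kept, with $I_q$ added to its guard, where $q$ is its
  source.
\item An output $a$ leads from $q$ to $\lfail$, resetting all clocks, at every
  $w\models I_q$ that satisfies the guard of no $a$-edge of $\D$ leaving $q$.
\end{itemize}
The verdicts are
\[
\Fail=\{(q,w)\mid w\not\models I_q\},\qquad
\Pass=\{(q,w)\mid q\text{ accepting},\ w\models I_q\}.
\]
The set $\None$ consists of the states outside $\Pass$ from which $\D$ can reach
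$\Pass$, and $\Inconc$ of all remaining states. The tester $\TC'$ is
deterministic, allows every delay, and is ready for every output outside $\Fail$.
Every run of $\D$ is a run of $\TC'$.

The test case $\TC$ results from a {\em selection} which strengthens the guards
of $\TC'$: an edge may be taken only from a $\None$ state, and an input edge only
if it leads into $\None\cup\Pass$. So every trace of $\TC$ is a trace of $\TC'$,
with the same verdict.

\subsection{Test suite properties}\label{sec:prop}

\begin{thm}\label{thm:main}
Let $\TC$ be generated from $\A$ and $\TP$, with any resources and any strategy.
\begin{enumerate}[\rm(1)]
\item $\TC$ is sound for $\A$.
\item If $\Tr(\D)\subseteq\Tr(\Pp)$, then $\TC$ is strict.
\item If $\TrA(\D)\subseteq\TrA(\Pp)$, then $\TC$ is precise.
\end{enumerate}
In particular, $\TC$ has all three properties when the determinization preserves
traces and accepted traces.
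\end{thm}

The idea behind soundness is that neither party can be the first to leave
$\Tr(\A)$. A conforming implementation cannot do so by an output or a delay, and
the tester cannot do so by an input. Inside $\Tr(\A)$, the tester never says
$\Fail$. Both claims about the tester come from the next lemma.

\begin{lem}\label{lem:main}
Let $\D$ obey {\rm(D1)--(D4)}, and let the trace $\sigma$ lead $\TC'$ to $(q,w)$.
\begin{enumerate}[\rm(a)]
\item The last state of every path of $\Pp$ with trace $\sigma$ is covered at $w$
  by some configuration of $q$.
\item If $c\in q$ is marked $\top$ and its region $r$ satisfies $w\in\fut r$,
  then $c$ covers at $w$ the last state of some path of $\Pp$ with trace
  $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We use induction on the length of the path. The initial configuration covers
the initial state, and delays preserve covering. Suppose that the last move fires
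$e$ from $(\ell,v)$, after a trace $\sigma'$ leading $\TC'$ to $(q',w')$. By
induction, some $c\in q'$ covers $(\ell,v)$ at $w'$. Let $r'$ be the region of
$w'$. Let $Y'$ be empty if $e$ is internal, and the reset chosen for $(q',a,r')$
if $e$ has an observable label $a$. Since $v\in F_e$, the configuration $c$ has a
successor $c'$ by $(e,r',Y')$.

This successor belongs to $q$. Indeed, if $e$ is internal, then $q=q'$ and $q$ is
closed. If $e$ is observable, then $c'\in S$, so the tester takes the edge of
(D2) and not the edge to $\lfail$. In both cases $w=\rs{w'}{Y'}$, and by (S1)
$c'$ covers the new state at $w$.

\smallskip
(b) By (D1) and (D2), $c$ descends from the initial configuration through a chain
of successors that follows the run of $\TC'$ on $\sigma$, with one observable
step per edge of the run and any number of internal steps. We use induction on
the length of this chain. If it has no step, $\sigma$ is a delay, and we let
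$\Pp$ wait in $\ell_0$.

Otherwise $c$ is a successor of some $c'$ by some $(e,r',Y')$, and $c'$ is marked
$\top$ by (S2). We go back along $\sigma$ to a moment when the valuation $w'$ of
the tester was in $r'$.
\begin{itemize}
\item If $e$ has an observable label $a$, take the moment just before the last
  action of $\sigma$.
\item If $e$ is internal, then $r=r'$. The chain began its current stay in $q$
  with the region of the tester's valuation on entry, and internal steps only
  increase regions. So \eqref{eq:R} provides such a moment within the current
  stay.
\end{itemize}
Let $\sigma'$ be the trace read up to that moment. For some $\delta\ge0$ we have
$\sigma=\sigma'.a.\delta$ or $\sigma=\sigma'.\delta$ respectively, and
$w=\rs{w'}{Y'}+\delta$. The chain up to $c'$ follows the run on $\sigma'$, and
$r'$ is a time-successor of the region of $c'$. By induction, $c'$ covers at $w'$
the last state $(\ell,v)$ of a path with trace $\sigma'$. Then $(v,w')\in Z$, so
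$v\in F_e$ by (S2). Fire $e$ and wait for $\delta$. The resulting path has trace
$\sigma$, and by (S1) $c$ covers its last state at $w$.
\end{proof}

\begin{cor}\label{cor:verdicts}
Let $\sigma$ be a trace of $\TC'$.
\begin{enumerate}[\rm(V1)]
\item If $\sigma\in\Tr(\A)$, its verdict is not $\Fail$. If $\sigma$ is accepted,
  its verdict is $\Pass$.
\item If $\sigma=\sigma'.a$ with $a$ an input, then $\sigma\in\Tr(\A)$.
\item If its verdict is not $\Fail$, then $\sigma\in\Tr(\D)$. If its verdict is
  $\Pass$, then $\sigma\in\TrA(\D)$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\sigma$ lead to $(q,w)$, and recall that $\Tr(\A)=\Tr(\Pp)$.

(V1) Take a run of $\Pp$ with trace $\sigma$. Its last state is legal, and is
covered at $w$ by (a), so $w\models I_q$ by (D3). If the run ends in an accepting
location, $q$ is accepting by (D4).

(V2) By (D2), $q$ contains a configuration marked $\top$ whose region contains
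$w$. So (b) gives a path of $\Pp$ with trace $\sigma$. No time passes after $a$,
hence this path ends in the target state of an edge, and is a run.

(V3) A run of $\TC'$ ending outside $\Fail$ uses only edges of $\D$. The
invariants of $\D$ hold before each edge and at the end. Being upper bounds, they
hold throughout, so this is a run of $\D$.

There remains the case $\D=\Pp$, where (V3) is unchanged. Here (V1) holds because
runs of $\Pp$ are runs of $\TC'$. Input edges end in legal states, so (V2)
follows from (V3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\bf Soundness:} Let $\Imp$ conform to $\A$, and let
$\sigma\in\Tr(\Imp)\cap\Tr(\TC)$. Starting from $0\in\Tr(\A)$, append the delays
and actions of $\sigma$ one at a time. We remain in $\Tr(\A)$, by conformance for
a delay or an output, and by (V2) for an input. Thus $\sigma\in\Tr(\A)$, and its
verdict is not $\Fail$ by (V1).

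{\bf Strictness:} If $\Imp\|\TC$ does not conform to $\A$, some trace common to
$\Imp$ and $\TC$ lies outside $\Tr(\A)$, and hence outside $\Tr(\D)$. Its verdict
is $\Fail$ by (V3).

{\bf Precision:} An accepted trace of $\TC$ has verdict $\Pass$ by (V1). A trace
with verdict $\Pass$ lies in $\TrA(\D)$ by (V3), hence is accepted.
\end{proof}

The hypothesis of (3) cannot be replaced by $\Tr(\D)=\Tr(\Pp)$. The following
example uses the classical non-determinizable language of~\cite{AD94}.

\begin{exa}\label{exa:counter}
Let $\A$ have one location, no clock, and a loop on its only action, an output
$a$. Let $\TP$ have a clock $z$ and locations $p_0$ (initial), $p_1$ and $p_2$
(accepting). Its edges, all labeled by $a$, are unguarded loops on $p_0$ and
$p_2$, an unguarded edge $p_0\to p_1$ resetting $z$, loops on $p_1$ for $z<1$ and
$z>1$, and an edge $p_1\to p_2$ for $z=1$. A trace is accepted exactly when two
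of its actions are one time unit apart.

Choose any resources and any strategy. Every trace belongs to $\Tr(\A)$, so by
(V1) $\TC'$ never reaches $\Fail$, and it can therefore read every trace. By
(V3), $\Tr(\D)=\Tr(\Pp)$.

Now play $a$ at $|Y|+1$ distinct dates in $(0,1)$. One of these dates, say $t$,
is not the date of the latest reset of any clock of $Y$. At date $t+1$ no clock
of $Y$ has an integer value. Hence, for small $\varepsilon>0$, the dates $t+1$
and $t+1+\varepsilon$ give the same region, and one more $a$ at either date leads
to the same location. The first of these two traces is accepted, so both have
verdict $\Pass$ in $\TC'$. For small $\varepsilon$, no prefix of the second is
accepted. Its shortest prefix with verdict $\Pass$ meets only $\None$ states
before its end, and so survives the selection. Thus $\TC$ is not precise.
\end{exa}

We turn to exhaustiveness. Call $\A$ {\em repeatedly observable} if each of its
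runs can be extended to a run with a further observable action. Let $\TP_n$ be
the test purpose, without clocks of its own or guards, that counts observable
actions from $0$ up to the accepting trap $n+1$, and loops on internal actions.

\begin{thm}[Exhaustiveness]\label{thm:exh}
Let $\A$ be repeatedly observable, and suppose that some resources and strategy
determinize $\A$ into $\D$ with $\Tr(\D)=\Tr(\A)$. Then the test cases generated
from $\TP_0,\TP_1,\dots$ with these resources and this strategy form an
exhaustive set.
\end{thm}

\begin{proof}
Let $\Imp$ be non-conforming. Take $\sigma\in\Tr(\A)$ and an output or delay
$\alpha$ with $\sigma.\alpha\in\Tr(\Imp)\setminus\Tr(\A)$, and let $n$ be the
number of actions in $\sigma$. The counter $\TP_n$ changes no guard, reset or
invariant, and its value depends only on the trace. So replaying the strategy on
$\A\times\TP_n$ yields the reachable part $\D_n$ of $\D\times\TP_n$ (if $\A$ is
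deterministic, take $\D=\A$). The traces of $\D_n$ are those of $\A$, and the
accepted ones are those with more than $n$ actions.

By repeated observability $\sigma$ extends to an accepted trace, while none of
its prefixes is accepted. Thus every prefix of $\sigma$, including $\sigma$
itself, leads to a $\None$ state. The selection therefore keeps $\sigma$, and
also $\sigma.\alpha$, since $\alpha$ is not an input. As
$\sigma.\alpha\notin\Tr(\D_n)$, its verdict is $\Fail$ by (V3).
\end{proof}

\section{Discussion and related work}\label{sec:disc}

\subsection*{What the proof avoids}
Io-refinement compares $\D$ with the specification in its own right. It is of
independent interest, but the theorem only concerns traces that the tester can
perform. On these traces, Lemma~\ref{lem:main} takes the place of the imported
correctness result, and the short induction for soundness takes the place of the
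other four steps listed in the introduction. For exhaustiveness,
\cite{BJSK12} builds a test purpose from the region graph of the product of the
faulty implementation with the determinized specification, and enlarges the
resources accordingly. The counters $\TP_n$ need no additional clock and do not
refer to the implementation.

\subsection*{Related work}
Relations, markers and the determinization game are due to Bertrand, Stainer,
J\'eron and Krichen~\cite{BSJK10,BSJK15}, following the fixed-resource
approximation of Krichen and Tripakis~\cite{KT09}. The intended meaning of
configurations is theirs as well. In particular, the observation that a
configuration marked $\top$ can be traced back to a real behavior is sketched
in~\cite[Section~3.1]{BJSK12}, for automata without internal actions or
invariants. The two halves of Lemma~\ref{lem:main} follow the familiar pattern of
may and must transitions~\cite{LT88}. Arguing letter by letter, with inputs and
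outputs justified separately, is standard in untimed conformance
testing~\cite{Tre96,JVT19}. Our part is to arrange these ideas into one short
argument about the tester that covers the full model.

Henry, J\'eron and Markey~\cite{HJM18} prove the corresponding properties for
test cases given by control strategies. They restrict attention to exact
determinizations, for which they take both traces and accepted traces to be
preserved. The soundness of approximate determinization, which is the purpose of
Lemma~\ref{lem:main}, is therefore not at issue in their setting.

\section{Conclusion}

The test cases of~\cite{BJSK12} are correct because the tester's estimate misses
no real state, and because each input it sends is backed by a real one. Both
facts follow by induction from the local rules of the determinization. The same
proof therefore covers any coarser implementation of those rules, for instance
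one that uses weaker relations or offers fewer inputs.

\end{document}
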